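\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\W{\mathcal W}
\def\Hess{\operatorname{Hess}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Identifiability of $\PP^n\times\PP^m$ embedded in bi-degree $(1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^{(n,m)}_{(1,d)}$ be the image of $\PP^n\times\PP^m$ under $\mathcal O(1,d)$, with $n\ge1$, $m\ge2$ and $d\ge3$. We determine all $s$ for which a general point of its $s^{th}$ secant variety has a unique decomposition. Uniqueness holds for every $s$ below the critical value, outside the unbalanced range, and it never holds at the critical value. There are no sporadic exceptions.
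\end{abstract}

\section*{Introduction}

A general point of the $s^{th}$ secant variety $\sigma_s(X)$ of a projective variety $X$ lies in the span of $s$ points of $X$. When these points are unique, $X$ is called \emph{$s$-identifiable}. This is stronger than the equality $\dim\sigma_s(X)=s(\dim X+1)-1$, and it is what one needs to recover the summands of a tensor. For Veronese varieties the problem is solved. Alexander and Hirschowitz \cite{AH} found the dimensions, identifiability in subgeneric rank was completed in \cite{COV} after \cite{CC2,Ba,Me}, and Galuppi and Mella \cite{GM} settled the generic rank.

We consider the Segre-Veronese variety $X=X^{(n,m)}_{(1,d)}$. A decomposition of a point of $\sigma_s(X)$ is a simultaneous Waring decomposition: it writes $n+1$ forms of degree $d$ in $m+1$ variables as combinations of the same $s$ powers of linear forms. Put $N=\binom{m+d}{d}$.

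For $d\ge3$, Bernardi, Carlini and Catalisano \cite{BCC} proved that $\sigma_s(X)$ has the expected dimension for
$$s\le s_1=(n+1)\left\lfloor\frac N{n+m+1}\right\rfloor\qquad\text{and for}\qquad s\ge s_2=(n+1)\left\lceil\frac N{n+m+1}\right\rceil .$$
For $n=1$ all the dimensions are found in \cite{BBC}. Casarotti and Mella \cite{CM} and Massarenti and Mella \cite{MM} deduce identifiability from the dimension of the next secant variety. Together with \cite{BCC} this gives $s$-identifiability for $s<s_1$; see \cite{ABGO} for the same bound with more factors. That method cannot decide the case $s(n+m+1)=(n+1)N$, called \emph{perfect}, and in general it misses the last subgeneric value of $s$. Which perfect cases are identifiable is Question 1 of Angelini, Galuppi, Mella and Ottaviani \cite{AGMO}, who also allow different degrees. For $m=1$ it was answered in \cite{CR}.

Our main result (Theorem \ref{main}) is that, for $n\ge1$, $m\ge2$ and $d\ge3$, \emph{the variety $X$ is $s$-identifiable if and only if}
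$$s<\min\left\{\frac{(n+1)N}{n+m+1},\ N-m\right\}.$$
In particular, two or more general forms of the same degree $d\ge3$, in at least three variables, never have a unique simultaneous decomposition.

As in \cite{BCC}, we study double points together with fibres $\PP^n\times\{p\}$, and we split the factor $\PP^n$ (see also \cite{AOP}). Section \ref{blocks} shows that the split configuration, although usually defective, gives a smooth point of an incidence variety. This lets us find the singularities of a general tangent hyperplane section in Section \ref{sing}. Section \ref{pencils} deals with $n=1$ and Section \ref{results} with the general case. We use the Horace method \cite{AH,AH2}, a fibre shared between trace and residual as in \cite{HS}, the idea of $1$-generic matrices \cite{Ei}, contact loci \cite{CC1}, and tangential projections as in \cite{Me,GM}.

\section{Preliminaries and Notation}

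We work over $\CC$, with $m\ge2$ and $d\ge3$. Dimensions of linear systems are vector space dimensions. Set
$$r=n+1,\quad N_\delta=\binom{m+\delta}{m},\quad N=N_d,\quad N'=N_d-N_{d-1},\quad M=N_{d-1}-N_{d-2}.$$
A section of $\mathcal O(1,d)$ is a vector $F=(F_1,\dots,F_r)$ of forms. It is singular at $(a,p)\in\PP^n\times\PP^m$ if and only if $F(p)=0$ and $a\cdot dF(p)=0$. The \emph{rank} of $F$ at a zero $p$ is the rank of $dF(p)$. A \emph{node} is a singular point with nondegenerate Hessian.

\begin{theorem}[\cite{AH}]\label{AH}
Take $j$ general double points and $l$ general simple points in $\PP^m$, with $l\ge1$ or $(m+1)j<N_\delta$. For $\delta\ne2$ they impose $\min\{N_\delta,(m+1)j+l\}$ conditions in degree $\delta$. On quadrics, $j\le m+1$ general double points impose $(m+1)j-\binom j2$ conditions.
\end{theorem}

\begin{theorem}[{\cite{CC1,CC2,Ba,Me}; see \cite[\S1]{COV}}]\label{nodal}
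Let $k(m+1)<N$. Suppose that $d\ge4$ and $(m,d,k)\ne(2,6,9),(3,4,8)$, or that $d=3$ and $k<N'/m+1$. Then a general form of degree $d$ singular at $k$ general points has nodes there and no other singularity.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{BBC}}]\label{BBC}
General double points of $\PP^1\times\PP^m$ impose the expected number of conditions on $\mathcal O(1,\delta)$, except for five points when $(m,\delta)=(2,3)$.
\end{theorem}

\begin{rem}\label{standard}
We will use three standard facts.

(1) The span of $t\le\operatorname{codim}Y$ general points of an irreducible nondegenerate variety $Y$ meets $Y$ only in those points (trisecant lemma).

(2) Let a linear system $\W$ restrict injectively to an irreducible variety $E$ and map it to a variety of dimension at least $j$. Let $y_1,\dots,y_t\in E$ be general, with $\dim\W\ge t+j$. By Bertini's theorem, $j$ general members of $\W(-y_1-\dots-y_t)$ are transversal on $E$ at the $y_i$. Hence they are $j$ general members of $\W$.

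(3) A complete intersection with only nodes is irreducible if it has dimension at least $2$, or if it is a curve whose nodes impose independent conditions on the sections of its dualizing sheaf.
\end{rem}

The next criterion is a variant of the contact locus criterion of \cite{CC2}.

\begin{lemma}\label{crit}
Let $s<N-m$, and suppose that double points at $s$ general points $x_i=(a_i,p_i)$ impose independent conditions on $\mathcal O(1,d)$. Suppose that, near $x_1$, the common singular locus of the sections singular at all the $x_i$ is contained in $\PP^n\times\{p_1\}$. Then $X$ is $s$-identifiable.
\end{lemma}

\begin{proof}
The secant map is generically finite, so every decomposition of a general tensor $T\in\langle x_1,\dots,x_s\rangle$ is general. Let $(a'_j,p'_j)$ be one of them, and move $T$ in this span. By Terracini's lemma the tangent space to $\sigma_s(X)$ is constant. So the points $(a'_j,p'_j)$ move in the common singular locus, and the $p'_j$ are constant. Hence each $p_i^d$ is in the span of the $p_j'^d$. By Remark \ref{standard}(1), $\{p_i\}=\{p'_j\}$. These powers are independent, so the decompositions coincide.
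\end{proof}

A linear system of dimension $D+1$ on a smooth variety of dimension $D$ will be called \emph{multiple} if its map is generically finite of degree at least $2$. This is an open condition. Suppose that such a system of dimension $D+1$ has exactly one member $F$ singular at $x$. Its $1$-jets at $x$ then satisfy one relation $c\,\mathrm{ev}_x+\partial_v=0$. If $\Hess_xF(v,v)\ne0$, the map has local degree $2$ at $x$, so the system is multiple. We call this a \emph{fold}.

\begin{lemma}\label{tang}
Let $s(m+r)=rN$ and let $X$ be $s$-identifiable. Take any $s-1$ double points imposing independent conditions, and let $\tau$ be the map given by the sections singular there, on the complement of their base locus. Then this system is not multiple, and every positive dimensional component of a fibre of $\tau$ is uniruled.
\end{lemma}

\begin{proof}
For general points $\tau$ is birational \cite{CR,Me}, which gives the first assertion. Letting the points vary, we get a birational morphism $\Omega\to Y$ of smooth varieties. Resolve its inverse by blowing up smooth centres over $Y$. The fibres of such a composition of blow-ups are connected by chains of rational curves. Thus any two points of a fibre of $\Omega\to Y$ are joined, in a compactification of $\Omega$, by a chain of rational curves whose trace on $\Omega$ lies in that fibre.
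\end{proof}

\begin{lemma}\label{fold}
Let $\W$ be a linear system of dimension $D+1+t$, $t\ge2$, on a smooth variety of dimension $D$, and let the double point at $x$ impose $D+1$ conditions. Let $F\in\W$ be singular at $x$ with nonzero Hessian. Let $\Theta$ be an irreducible subvariety such that the members of $\W$ containing it are the multiples of $F$. Then $\W(-y_1-\dots-y_t)$ is multiple for general $y_i\in\Theta$.
\end{lemma}

\begin{proof}
The system $\W(-y_3-\dots-y_t)$ has a basis $F,F',f_0,\dots,f_D$, where $F'$ is singular at $x$ and the $f_i$ have independent $1$-jets. The image of $\theta=(f_i/F'):\Theta\dashrightarrow\CC^{D+1}$ lies in no affine hyperplane. After imposing $y_1$ and $y_2$, the relation on $1$-jets is $\theta(y_1)-\theta(y_2)$. By polarization, a quadratic form vanishing on all such differences is zero. So there is a fold at $x$.
\end{proof}

\section{Double points and fibres}\label{blocks}

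Let $Z\subset\PP^m$ be a set of $z$ points imposing independent conditions in degree $d$, and let $U$ be the space of forms of degree $d$ through $Z$. Write
$$u=\dim U=N-z=qm+\rho,\qquad 0\le\rho<m,\qquad\kappa=m-\rho .$$
Choose $s$ points of $Z$, called \emph{active}; the others are \emph{passive}. Vectors $a_p\in\CC^r$ at the active points define
$$\Phi_a:U^r\to\bigoplus_{p\ \rm active}T_p^*\PP^m,\qquad F\mapsto(a_p\cdot dF(p))_p .$$
We call this map the \emph{block} $(r,s)$, and we set $e=ru-sm$. Its kernel consists of the sections that are singular at the points $(a_p,p)$ and contain the fibres over the passive points. A \emph{relation} is a family of tangent vectors annihilating the image. Unless otherwise stated, $Z$ and $a$ are general.

If the $a_p$ lie in complementary coordinate subspaces, a block becomes a direct sum of smaller blocks. For $r=1$ and active set $S$, we write $U_S$ for the kernel and $R_S$ for the space of relations. By Theorem \ref{AH} this block has maximal rank if $S\ne Z$ or $z\le2$. So for $r\ge2$ a block is surjective if $s\le rq$, and injective if $s\ge r\lceil u/m\rceil$. For $G\in U$ and $w\in R_S$ put
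$$\beta(G,w)=\big(dG(p)(w_p)\big)_{p\in S}.$$
We study this pairing under the hypothesis
\begin{equation}\tag{H}
\rho\ge1,\qquad q\ge\kappa,\qquad z\ge3q+1,\qquad(m,d,z)\ne(3,3,10).
\end{equation}
The last two conditions are automatic when $\rho\ge1$ and $u\le m^2$.

\begin{lemma}\label{horace}
Assume {\rm(H)}. Let $\pi=\min\{q,m-1\}$; if $q>m\ge3$ we also allow $\pi=m$. Put $\xi=\min\{q,\lfloor(N'-\pi)/m\rfloor\}$. Let $Z$ be general subject to having exactly $N'-(m-1)\xi$ points on the hyperplane $H=\{h=0\}$.
\begin{enumerate}
\item[(i)] There are disjoint sets $S',S\subset Z$ of $q$ and $q+1$ points, having exactly $\xi$ and $\pi$ points on $H$. The number $f$ of remaining points off $H$ is at least $1$, and at least $\kappa+1$ if $\pi=m$.
\item[(ii)] For any such $S'$ we have $U_{S'}=h\bar U_{S'}$, where $\bar U_{S'}$ has dimension $\rho$, restricts injectively to $H$, and does not depend on the points of $(Z\setminus S')\cap H$.
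\item[(iii)] For any such $S$ we have $\dim R_S=\kappa$, and any $\kappa$ of the functionals $\nu_p(w)=dh(w_p)$, $p\in S\cap H$, are independent on $R_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H), $N\ge(m+3)q+2$ and $N>(m+1)(q+1)$. If $d=3$, this gives $q<N'/m=(m+1)(m+2)/6$. Hence for $d=3$ we have $\xi=q$, except when
\begin{equation}\label{odd}
3\mid m,\qquad m\ge6,\qquad q=m(m+3)/6,\qquad\xi=q-1 .
\end{equation}
If $\pi<m$ then $\xi\ge\pi$, as $N'\ge m^2-1$. If $\pi=m$ then $\xi\ge m+1$. For $d=3$ this follows from the above, and then $m\ge5$. For $d\ge4$ it follows from $N'\ge m(2m-1)$.

(i) We have $f=z-2q-1-f'$ with $f'=N'-m\xi-\pi\ge0$. If $\xi<q$, then $f'<m\le q$ and $f\ge q-f'\ge1$. If moreover $\pi=m$, then $f\ge m$: indeed $q\ge2m-1$ for $d\ge4$, and $f'=m/3$ in case \eqref{odd}. If $\xi=q$, then $f=N_{d-1}-2q-\rho-1+\pi$. This is positive for $\pi=q<m-1$. Otherwise $N_{d-1}=dN'/m>3q$ gives $f\ge q+\pi-\rho$, which suffices.

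(ii) The trace on $H$ has degree $N'$ and includes a simple point. So every element of $U_{S'}$ is divisible by $h$. The residual scheme consists of $\xi$ simple points on $H$ and, off $H$, of $q-\xi$ double points and $l=f+q+1-\pi$ simple points. Counting gives
\begin{equation}\label{count}
N_{d-1}=(m+1)(q-\xi)+l+\xi+\rho .
\end{equation}
The conditions off $H$ are independent in degree $d-1$ by Theorem \ref{AH}, since $q-\xi\le1$ when $d=3$. It remains to show that they leave no form of degree $d-2$. Their number exceeds $N_{d-2}$ by $M-\xi-\rho$. From $\xi<N'/m$ we get
$$M-\xi>M\frac{(m-1)(d-1)}{dm}\ge m-1,$$
which suffices for $d\ne4$. For $d=4$ and $m\ge3$, the middle term is at least $m-1+\binom m2$, which covers the defect of quadrics. For $d=4$ and $m=2$ we have $\xi=q$.

(iii) At $\kappa$ points of $S\cap H$, replace the double point by its trace on $H$. With the other double points of $S$ and the simple points $Z\setminus S$, we get a scheme of degree $N$. We must show that no form of degree $d$ contains it.

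Since $\pi\le m$, the set $S$ is general, and the conditions supported on it are independent. The simple points on $H$ are general there. So it is enough to show that no form divisible by $h$ contains the scheme. The residual consists of $j=q+1-\pi$ general double points and $f+q-\xi+\pi-\kappa\ge1$ general simple points. By \eqref{count} its degree is
\begin{equation}\label{excess}
N_{d-1}+(m-1)(\xi-\pi).
\end{equation}
We are done unless $d=3$ and $j\le m$, when we need $\binom j2\le(m-1)(\xi-\pi)$. This holds because either $\xi-\pi=j-1$, or, in case \eqref{odd}, $\xi-\pi=j-2$ and $j\ge4$.
\end{proof}

\begin{corol}\label{pairing}
Assume {\rm(H)}. Let $Z$ be general and let $S',S\subset Z$ be disjoint, with $q$ and $q+1$ points. Then $\beta(G,\cdot)$ is injective on $R_S$ for general $G\in U_{S'}$. If $q\ge m-1$, it is injective for every nonzero $G\in U_{S'}$.
\end{corol}

\begin{proof}
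Both assertions are open, so we use the position of Lemma \ref{horace}. For $G=h\bar G$ and $p\in S\cap H$, the $p$-th entry of $\beta(G,w)$ is $\bar G(p)\nu_p(w)$. If $w\ne0$, at most $\kappa-1$ of the $\pi$ numbers $\nu_p(w)$ vanish. A general $\bar G$ vanishes at none of these points, and a nonzero $\bar G$ at no more than $\rho-1$. Finally $(\kappa-1)+(\rho-1)<m-1$.
\end{proof}

Let $u>m$. A \emph{splitting} of a block is a partition of the active points into nonempty sets $S_1,\dots,S_r$ with $m|S_1|<u$ and $|S_1|\le|S_l|\le|S_1|+1$. A set is \emph{large} if it has $q+1$ points, and \emph{small} otherwise. If there is a large set, we require (H). Define $a^0$ by $a^0_p=\mathbf e_l$ for $p\in S_l$, and consider
$$\I=\{(a,[F]):\Phi_a(F)=0\}\subset\CC^{rs}\times\PP(U^r).$$
The $sm$ equations of $\I$ have independent differentials at $(a,F)$, unless some nonzero relation $v$ satisfies $dF(p)(v_p)=0$ for all active $p$. So, by Corollary \ref{pairing}, $\I$ is smooth of codimension $sm$ at $(a^0,(G,0,\dots,0))$ for general $G\in U_{S_1}$. Let $\I_*$ be the component through these points.

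Any irreducible subset of $\I$ through such a point lies in $\I_*$. In particular, if $F'$ belongs to the component $\I_*$ of an initial segment of the splitting, then $(F',0)$ belongs to $\I_*$, for any choice of the remaining $a_p$. We call the splitting \emph{dominant} if the block is surjective and $\I_*$ contains the kernel of a general $\Phi_a$. For this it suffices that $\Phi_a$ be surjective at one point of $\I_*$.

We will also use \emph{triangular} vectors $a$. Here $a_p=\mathbf e_l$ on a small $S_l$ and $a_p=\mathbf e_l+b_p$ on a large $S_l$, where $b_p$ involves only the coordinates of the small sets. The kernel and cokernel of $\Phi_a$ are then those of
\begin{equation}\label{psi}
\psi_b:\A=\bigoplus_{S_l\ \rm small}U_{S_l}\to\bigoplus_{S_l\ \rm large}R_{S_l}^*,\qquad\psi_b(F)(w)=\sum_pb_p\cdot dF(p)(w_p).
\end{equation}

\begin{lemma}\label{dom}
A splitting with $e>0$ is dominant in each of the following cases:
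\begin{enumerate}
\item[(1)] there is no large set;
\item[(2)] $q\ge m-1$;
\item[(3)] $\kappa<q\le m-2$ and $r<m$;
\item[(4)] an initial segment is dominant, and the other sets form a surjective block.
\end{enumerate}
Moreover, if {\rm(H)} holds and $q\ge m-1$, every block has maximal rank.
\end{lemma}

\begin{proof}
Cases (1) and (4) follow by taking direct sums.

Assume (H), $q\ge m-1$ and $rq<s<r(q+1)$, with $e$ arbitrary. By Corollary \ref{pairing}, $\I$ is smooth of codimension $sm$ along its whole fibre over $a^0$. This fibre is connected, so only $\I_*$ meets it. If the general kernel is nonzero, the component dominating $\CC^{rs}$ meets this fibre by properness. It is therefore $\I_*$, and the general kernel has dimension $e$. This proves (2) and the last assertion.

For (3) we use Lemma \ref{horace} with $\pi=\xi=q$, putting $q$ points of every $S_l$ on $H$. There is room, since $2(m-1)q\le N'$ and $N_{d-1}-q-\rho\ge m$ points lie off $H$. In each large set choose $\kappa+1$ points on $H$. Their functionals satisfy a single relation $\sum c_p\nu_p=0$, with all $c_p\ne0$. Take a general $F=h\bar F\in\A$. Let $b_p$ be general with $b_p\cdot\bar F(p)=c_p$ at the chosen points, and zero elsewhere. Then $\psi_b(F)=0$.

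An element $h\bar F'\in\A$ is in $\ker\psi_b$ exactly when $b_p\cdot\bar F'(p)/b_p\cdot\bar F(p)$ is constant on each chosen group. The pairs $([b_p],p)$ are general and $e>0$, so these conditions are independent. Thus $\psi_b$ is surjective, and so is the map $b\mapsto\psi_b(F)$. Hence $(b,F)$ deforms to general $Z$ with these properties. For fixed $Z$, the pairs $(b,F)$ with $\psi_b(F)=0$ and $b\mapsto\psi_b(F)$ surjective form a vector bundle over an open subset of $\A$. It contains the points defining $\I_*$, so it lies in $\I_*$.
\end{proof}

For small $q$ we use induction on $m$.

\begin{lemma}\label{model}
Let $\rho\ge1$, $1\le q\le m-2$ and $r\ge2$. Put $u'=u-q$ and $\gamma=s-rq$, and assume
\begin{equation}\label{room}
0\le\gamma\le r,\qquad s\le N'-u',\qquad q+\gamma+r\le M .
\end{equation}
Suppose that on $\PP^{m-1}$ the block $(r,s)$ has maximal rank for both values $u'$ and $u'-1$ of $\dim U$. Let $\A'$ be its kernel for the value $u'$.
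\begin{enumerate}
\item[(i)] The block $(r,s)$ on $\PP^m$ has maximal rank.
\item[(ii)] Suppose also that $e>0$, $r\ge m$, $s<N'-u'$, and that a general element of $\A'$ has rank $m-1$ at the active points. Then a general kernel element on $\PP^m$ has rank $m$ at the passive points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z'\subset H$ consist of $N'-u'$ general points, including the active ones, and let $U'$ be the space of forms of degree $d$ on $H$ through $Z'$. Let $U''$ be a general space of $q+1$ forms of degree $d-1$. It cuts an irreducible complete intersection, so it is the space of all forms through some set $Z''$ of $N_{d-1}-q-1$ points off $H$. Complete $Z'\cup Z''$ by a point with $h=t$, tending to a general $p\in H$ as $t\to0$.

Write a form through $Z'\cup Z''$ as $t\tilde f+hg$, with $g\in U''$ and $\tilde f$ a fixed linear lift of $f\in U'$. Divide derivatives along $H$ by $t$. In the limit, $U$ becomes
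$$\{(f,g)\in U'\oplus U'':f(p)+g(p)=0\},$$
and the differential at $p_i\in Z'$ becomes $(df(p_i),g(p_i))$. It suffices to prove the assertions for these linear data, and we may specialize $U''|_H$.

Fix a further general point $p_0\in H$; in (ii) let it be a passive point of $Z'$. Let $L$ be the space of forms $g$ of degree $d-1$ on $H$ with $g(p_0)=g(p)$, so $\dim L=M-1$. Take $U''|_H=\langle g_0\rangle\oplus U_1\subset L$, with $U_1$ general vanishing at $p$ and $g_0(p)=1$. A kernel element is then a pair $(F',G_1-g_0c)$, where $F'\in\A'$, $c=F'(p)$, $G_1\in U_1^r$ and
$$a_i\cdot G_1(p_i)=g_0(p_i)\,a_i\cdot c\qquad\text{for all active }p_i.$$
The left sides define an injective map $U_1^r\to\CC^s$, as one sees with coordinate vectors $a_i$. Let $\Lambda$ be the annihilator of its image, of dimension $\gamma$. Eliminating $G_1$ leaves
\begin{equation}\label{elim}
\sum_i\mu_i\,g_0(p_i)\,a_i\cdot c=0\qquad(\mu\in\Lambda).
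\end{equation}

We claim that, for general $a$, no nonzero $\mu\in\Lambda$ and $c\in\CC^r$ satisfy \eqref{elim} for all $g_0\in L$. The pairs $([\mu],[c])$ in which $\mu\in\CC^s$ has $\sigma$ nonzero entries depend on $\sigma+r-2$ parameters. Each imposes $\min\{\sigma,M-1\}+(r-1)\min\{\sigma,q\}$ linear conditions on $a$. By \eqref{room} this number exceeds $\sigma+r-2$, which proves the claim.

Thus \eqref{elim} imposes $\gamma$ independent conditions on $g_0$ for every $c\ne0$. Let $C=\{F'(p):F'\in\A'\}$. It follows that, for general $g_0$, the solutions $c\in C$ form a space of dimension $\max\{0,\dim C-\gamma\}$. When this is positive, they sweep out $C$ as $g_0$ varies. By hypothesis $\dim\A'=\max\{0,e+\gamma\}$ and $\dim C=\min\{r,\dim\A'\}$. This proves (i).

In (ii) we have $\gamma<r$, so $F'$ can be taken general in $\A'$. It has rank $m-1$ at the active points, so the $a_i$ can follow any small deformation of $F'$ in $U'^r$. Hence $F'$ is general in $U'^r$. The differential of the kernel element at $p_0$ is $(dF'(p_0),-F'(p))$. It has rank $m$, because $r\ge m$ and $u'\ge m$.
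\end{proof}

\begin{propos}\label{maxrank}
If $m\le u\le m^2$, every block has maximal rank.
\end{propos}

\begin{proof}
We know this if $\rho=0$ or $q=m-1$, and so for $m=2$. Otherwise $m-1\le u'-1<u'\le(m-1)^2$, and we use induction on $m$. Splitting off blocks $(m,u)$, we reduce to $2\le r\le m$ and $rq\le s\le\lceil ru/m\rceil$. Then $s+u'\le2u-q\le2m^2-3m\le N'$ and $q+\gamma+r\le3m-3\le M$. So Lemma \ref{model}(i) applies.
\end{proof}

\section{Singularities of the general section}\label{sing}

We first extend Castelnuovo's lemma to quadratic forms of higher rank.

\begin{lemma}\label{cast}
On an irreducible curve $\Gamma$, consider a vector bundle of rank $c$ with a generically nondegenerate symmetric form, with values in a line bundle. Let $W$ be a finite dimensional space of rational sections taking arbitrary values at $s\ge4$ general points. Let $P$ be the span of their products, and suppose that $\dim P\le2s$. Then either $\dim P=2s-1$ and $P$ maps $\Gamma$ onto a rational normal curve, or $\dim P=2s$ and the image of $\Gamma$ has degree at most $2s$.
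\end{lemma}

\begin{proof}
Products separate $2s-1$ general points, so $\dim P\ge2s-1$. View $P^*$ as a space of symmetric forms on $W$. A general $y\in\Gamma$ gives a form $B_y$ of rank $c$.

Suppose that $y_0,\dots,y_{2s}$ span a subspace $\Pi\subset P^*$ of dimension $2s-1$, that any $2s-1$ of them are independent, and that any $s$ of them are general. We claim that the forms of rank at most $c$ in $\PP\Pi$ make up a rational normal curve, and that a general form in $\Pi$ has rank $sc$.

The relations among the $B_{y_j}$ have a basis $(c_j),(c_j\lambda_j)$, with $c_j\ne0$ and distinct $\lambda_j$. On the direct sum of the $2s+1$ fibres take the sum of the fibre forms with weights $c_j$. Let $\bar W$ be the image of $W$. It is orthogonal to $\bar W+\lambda\bar W$. Its projection to any $2s$ fibres is isotropic for a nondegenerate form, so has dimension $sc$. Hence an element of $\bar W$ vanishing at $s$ of the points is zero. So $\dim\bar W=sc$ and $\dim(\bar W+\lambda\bar W)\le(s+1)c$.

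It follows that $W_0=\{w:w,\lambda w,\dots,\lambda^{s-1}w\in\bar W\}$ has dimension at least $c$. Multiplying by polynomials in $\lambda$ with $s-1$ prescribed zeros, we see that $W_0$ injects into each fibre. Therefore $\bar W=W_0\otimes\CC[\lambda]_{\le s-1}$. The fibre forms $Q_j$ on $W_0$ satisfy $\sum c_j\lambda_j^iQ_j=0$ for $0\le i\le2s-1$, so they are multiples of one form $Q$. Thus $\Pi$ consists of the tensor products of $Q$ with the Hankel matrices of size $s$. This proves the claim.

If $\dim P=2s-1$, apply the claim to general points of $\Gamma$. Suppose that $\dim P=2s$ and that the image has degree greater than $2s$. Apply the claim to a general hyperplane section. The locus of rank at most $c$ then contains a surface of minimal degree through the image of $\Gamma$. As $s\ge4$, this is a scroll $S(i,j)$ with $i\le j$ and $i+j=2s-2$.

Suppose that $i>0$. A hyperplane is a pair of polynomials of degrees $i$ and $j$. If it is tangent at $s-1$ general points, both polynomials vanish there, and so does a general combination of their derivatives at each point. This forces both to be zero. So $\sigma_{s-1}(S(i,j))$ fills the space, and the general rank is at most $(s-1)c$, a contradiction.

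Suppose that $i=0$, and let $B$ be the vertex. All forms $B_y+tB$ have rank at most $c$, so $B$ vanishes on $W(-y)\times W(-y)$ for general $y$. Using three such points we get $B=0$, again a contradiction.
\end{proof}

\begin{theorem}\label{general}
\begin{enumerate}
\item[(a)] Take a splitting with $r\le m$. Assume that $q>\kappa$ if $S_2$ is large, and that $|S_1|<N'/m$ if $d=3$. Then a general $F$ in $\I_*$ has rank $r$ at the passive points, and its zero locus in $\PP^m$ has codimension $r$.
\item[(b)] Let $2\le r<m$ and $s(m+r)<rN$. If $r=2$, assume that $m\lceil s/2\rceil\le N-s$ and, for $d=3$, that $\lfloor s/2\rfloor<N'/m$. Then $s$ general double points of $X$ impose independent conditions. A general section singular at these points has nodes there and no other singularity.
\end{enumerate}
\end{theorem}

In (a), the condition for $d=3$ is automatic for an initial segment of a splitting with at least three sets, since then $N>(m+3)|S_1|$. The condition on $S_2$ is automatic if $e>0$, $q\ge m-1$ and the sizes are nondecreasing, since a large $S_2$ then gives $\kappa<\rho\le q$.

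\begin{proof}
We prove both assertions by induction on $r$. For $r=1$, (a) follows from Remark \ref{standard}(2).

Let $r\ge2$, take a splitting as in (a), and let $F'$ be general in the component $\I_*$ of $S_1,\dots,S_{r-1}$. Let $s'$ be the number of points in these sets. By (a), $F'$ has rank $r-1$ at the other points of $Z$, so they can follow any small deformation of $F'$. If we forget them, $u$ increases by at least $|S_r|$, and no set remains large. Hence $F'$ is a general section singular at $s'$ general points of $\PP^{r-2}\times\PP^m$. By (b), or by Theorem \ref{nodal} if $r=2$, its singularities are exactly $s'$ nodes. The exceptions of Theorem \ref{nodal} do not occur, since $|S_1|<N/(m+2)$.

\medskip\noindent\emph{Proof of (a).} The zero locus $V\subset\PP^m$ of $F'$ is a complete intersection with $s'$ nodes. It is irreducible by Remark \ref{standard}(3). Indeed, if $V$ is a curve, its dualizing sheaf is $\mathcal O((m-1)d-m-1)$. This degree is at least $d$, unless $(m,d)=(3,3)$ or $m=2$. In the first case it is $2$ and $s'\le7$. In the second it is $d-3$ and $s'\le\binom{d-1}2$. The other points of $Z$ are therefore general points of $V$.

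Let $\mathcal G$ be the space of $G\in U$ such that $G|_V$ is singular at $S_r$. Then
$$\dim\mathcal G\ge u-m|S_r|+(r-1)|S_r|>r-1 .$$
For large $S_r$ this uses $(r-1)q>\kappa$, and for small $S_r$ it uses $u>m$. So a general $G\in\mathcal G$ does not contain $V$. By Remark \ref{standard}(2), $G|_V$ is smooth at the passive points. For $p\in S_r$ there is a unique $b_p$ with $b_p\cdot dF'(p)+dG(p)=0$. The sections $(F',tG)$, with $a_p=(tb_p,1)$, form a line in $\I$. At $t=0$ it passes through a smooth point of $\I$ lying on $\I_*$. So $(F',G)\in\I_*$, and (a) follows.

\medskip\noindent\emph{Proof of (b).} Suppose first that the $s$ singular points $x_i$ of a general $F$ are nodes. Then the tangent space to the family of these sections consists of all sections through the $x_i$. It vanishes at every singular point of $F$, so by Remark \ref{standard}(1) there is no other singular point. Thus we only need independence and nodes, and we may take $s$ as large as allowed. Then $s\ge m+4$.

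Let all points be active, and split them into sets of nondecreasing sizes. If a large set occurs, then $r\ge3$ and $2m(m-1)\le N<(m+r)(q+1)$. So $q\ge m-1$ and (H) holds. The splitting is dominant by Lemma \ref{dom}, which gives independence. A general $F$ specializes to $(F',0)$, so its Hessians have corank at most $1$. By symmetry the corank is the same at all the $x_i$. Suppose that it is $1$.

\emph{The contact curve.} By generic smoothness, the singular scheme of $F$ is a smooth curve near $x_i$. Let $\Gamma_i$ be its component through $x_i$, and put $X_0=\{a_r=0\}$. Take $F$ near $(F',0)$. Near each of the $s'$ nodes of $F'$, the critical points of $F$ on the slices $a_r=\text{const}$ form an arc transversal to $X_0$. This arc contains the singular curve, hence equals it. Moreover $F|_{X_0}$ has no singular points away from these arcs.

By symmetry every $\Gamma_i$ has nonconstant projection to $\PP^n$. So it meets $X_0$ and contains one of the $s'<s$ arcs. Thus two of the $\Gamma_i$ coincide, and by symmetry they all equal one curve $\Gamma$. Let $\alpha$ and $\delta$ be its degrees for $\mathcal O(1,0)$ and $\mathcal O(0,1)$. Then
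$$\alpha\ge s-k,\qquad k=|S_r|=\lceil s/r\rceil .$$
The singular locus meets each $\PP^n\times\{p\}$ in a linear space. Hence $\Gamma$ maps birationally to a curve $Y\subset\PP^m$ through $s$ general points.

\emph{The quadratic form.} The tangent space $T$ at $F$ to our family of sections consists of the sections vanishing on the $s$ tangent vectors of $\Gamma$ at the $x_i$. Moving the $x_i$ along $\Gamma$ shows that $T$ is the space of sections containing $\Gamma$. So the restriction $R$ of $H^0(\mathcal O(1,d))$ to $\Gamma$ has dimension $2s$.

Let $W=\{dG|_\Gamma:G\in T\}$. These conormal sections take arbitrary values at the $x_i$, and the inverse of the Hessian pairs them. Their products lie in $R$. To see this, take a family $F(t_1,t_2)$ with $\partial_jF=G_j$ and with a singular point $x(t_1,t_2)$ near a general point of $\Gamma$. Differentiating $(\partial_1F)(x)=0$ and $dF(x)=0$ with respect to $t_2$ gives
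$$(\Hess F)^{-1}(dG_1,dG_2)=\partial_1\partial_2F\quad\text{on }\Gamma .$$

So Lemma \ref{cast} applies, with $P\subset R$. The system $P$ is birational, since $T$ contains the product of any linear form on $\PP^m$ with any partial derivative of $F$ along $\PP^m$. There are two possibilities.

In the first, $\alpha+d\delta\le2s$, and $\Gamma\subset\PP^{2s-1}$ has geometric genus $g\le1$. In the second, $g=0$ and $P$ is the projection from a point $o\in\Gamma$ onto a curve of degree $2s-2$. Then $P$ contains the products of all sections of $\mathcal O(1,d-1)$ with the linear forms vanishing at the image of $o$ in $Y$. Comparing moving parts gives $\alpha+(d-1)\delta+m-1\le2s-2$.

\emph{The contradiction.} The normal sheaf of the normalization of $Y$, modulo torsion, has sections taking arbitrary values at $s$ general points. As $g\le1$, it has no first cohomology. Riemann--Roch gives
\begin{equation}\label{low}
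(m+1)\delta\ge(m-1)s-m+3 .
\end{equation}
Since $s\ge m+4$, we get $\delta\ge m+1$. So in both possibilities
\begin{equation}\label{up}
(d-1)\delta\le s+k-m-1 .
\end{equation}
Now use $k\le(s+1)/2$. For $d\ge4$ these inequalities give $(3m-9)s+2m^2-3m+19\le0$, which is false. For $d=3$ they give $(7-m)s\ge2m^2-m+13$. With $r<m$ and $s(m+r)<rN$, this leaves $(m,r,s)=(3,2,7)$ and $(4,3,14)$. In the first case \eqref{low} and \eqref{up} force $2\delta=7$. In the second they force $41/5\le\delta\le7$. Both are impossible.
\end{proof}

\begin{propos}\label{rank}
Let $m<u\le m^2$. A general kernel element has rank $m$ at the passive points for each of the following blocks:
\begin{enumerate}
\item[(i)] $(m+1,\,u+\lceil u/m\rceil-1)$;
\item[(ii)] $(r,s)=(m+r_0,\,u+s_0)$, where $r_0,s_0\ge1$, $e>0$, $\rho\ge1$, $q\le m-2$, and \eqref{room} holds with $s<N'-u'$.
\end{enumerate}
\end{propos}

\begin{proof}
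We use induction on $m$. For (ii), work on $\PP^{m-1}$ with $u'=(m-1)q+\rho$. There the block is a deformation of the sum of $(m,u)$ and $(r_0,s_0)$, and both are surjective by Proposition \ref{maxrank}. The first is the block (i) for $\PP^{m-1}$, so its general kernel element has rank $m-1$ at the active points of the second. By semicontinuity and symmetry, the hypothesis of Lemma \ref{model}(ii) holds.

For (i), suppose first that $\rho=0$ or $q\ge\kappa$; this covers $m=2$. Take a splitting with $|S_1|=\lceil u/m\rceil-1$ and $S_2$ small. It is dominant by Lemma \ref{dom}(4) and Proposition \ref{maxrank}. Apply Theorem \ref{general}(a) to its first $m$ sets. If instead $\rho\ge1$ and $q<\kappa$, then $u\le(m-1)^2$. So $2u<N'$ and $q+\rho+m+1\le2m\le M$, and (ii) applies with $(r_0,s_0)=(1,q)$.
\end{proof}

\section{Segre-Veronese embeddings of $\PP^1\times\PP^m$}\label{pencils}

From now on $z=s$, so that $u=N-s$ and $e=rN-(m+r)s$.

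\begin{propos}\label{pencil}
Let $r=2$ and $m\ge3$. If $e>0$, then $X$ is $s$-identifiable. If $e=0$ and $m$ is even, it is not.
\end{propos}

\begin{proof}
If $d\ge4$ and $e\ge m-1$, then $s\le2q$, and we conclude by Theorem \ref{general}(b) and Lemma \ref{crit}. By \cite[Theorem 1.5]{MM}, a variety of dimension $D$ with nondegenerate Gauss map is $s$-identifiable if $\dim\sigma_{s+1}=(s+1)(D+1)-1$. With Theorem \ref{BBC}, this settles $d=3$ and $e\ge m+2$. For $d=3$ we have $2N=(m+2)(m+1)(m+3)/3$. So the only other positive value is $e=2(m+2)/3$, with $m\equiv1\pmod3$.

Put $s_0=s$ if $e>0$ and $s_0=s-1$ if $e=0$, and let $e_0=2N-(m+2)s_0$. In the remaining cases $1\le e_0\le m+2$, and $m=3$ occurs only with $d\ge5$. Write
$$2N'=(m+1)s'+\epsilon,\qquad0\le\epsilon\le m,\qquad E=\PP^1\times H .$$

We apply the differential Horace method to $s_0$ double points. Put $s'$ of them at general points $y_i\in E$, and $\epsilon$ of them on $h=t$, with $t\to0$. Write a convergent family of sections singular at these points as $F'+hG$, with $F'$ independent of $h$. At the $\epsilon$ moving points we have $F'=h^2\partial_hG=O(t^2)$. Theorem \ref{BBC} on $E$ then gives $F'=O(t^2)$. So the limit system is contained in
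\begin{equation}\label{limit}
h\cdot\W(-y_1-\dots-y_{s'}).
\end{equation}
Here $\W$ consists of the sections of $\mathcal O(1,d-1)$ that are singular at the $s_0-s'-\epsilon$ points off $E$, and whose restriction to $E$ is singular at the $\epsilon$ limit points. Since $\epsilon\le m$, these $s_0-s'$ points are general. We will check that $\dim\W=e_0+s'$ and that $\W$ restricts injectively to $E$. Then \eqref{limit} equals the limit system.

\emph{The case $d\ge4$.} We have $2N_{d-1}-(m+2)(s_0-s')=e_0+s'-\epsilon$. Also $s'\ge2m+2$, since $N'\ge(m+1)^2$. So Theorem \ref{general}(b) applies in degree $d-1$ to $s_0-s'$ points, and to one more if $e=0$. This gives $\dim\W$. Injectivity follows from Theorem \ref{BBC} in degree $d-2$, provided that $2M-s'\ge e_0+(m+1)\epsilon$. In our range
$$2M-s'\ge2M\frac{(d-1)m+1}{d(m+1)}\ge m^2+2m+2 .$$
Indeed, the middle term increases with $d$, equals $m(m+2)(3m+1)/12$ for $d=4$, and equals $39/2$ for $(m,d)=(3,5)$.

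If $e>0$, Remark \ref{standard}(2) shows that a general member of \eqref{limit} has nodes at the points off $E$, and Lemma \ref{crit} applies.

If $e=0$, take a general $F\in\W$ singular at a further general point $x$. Its singular locus is finite. This locus contains the intersection of $\operatorname{Sing}(F|_E)$ with the ample divisor $\partial_hF=0$, so $\dim\operatorname{Sing}(F|_E)\le1$. As $m\ge4$, the divisor $\Theta$ of $F|_E$ is reduced and irreducible. By Lemma \ref{fold} the system \eqref{limit} is multiple, and Lemma \ref{tang} applies.

\emph{The case $d=3$.} Here $\epsilon=0$, unless $m\equiv2\pmod3$. In that case $e=0$, $m\ge8$ and $s_0-s'=\epsilon=2(m+1)/3\ge6$, so no point would stay off $E$. We then modify the construction. Only $\epsilon-6$ points move to $E$. The other six stay off $E$ and form two triples, each with a common general value of $a$. For each triple the cubic $a\cdot F$ contains the three joining lines. So the trace vanishes at three general collinear points of $\{a\}\times H$.

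We must check that such a triple imposes three conditions on any system $\A$ of dimension at least $3$ on $E$ that is singular at the $y_i$. The map $F\mapsto a\cdot F$ is injective on $\A$, since no cubic on $H$ has $s'$ general singular points. If the check fails, $a\cdot\A$ maps lines into lines, so its moving part consists of hyperplanes. By Gauss's lemma, an element of $\A$ is then a product $Q\ell$ with factors of degrees $2$ and $1$ on $H$. But $\ell$ vanishes at no more than $2m-1$ of the $y_i$, and $Q$ is singular at no more than $m-1$. This contradicts $s'=(m^2+2m-2)/3>3m-2$. So \eqref{limit} still contains the limit system.

Now let $k=s-s'$, counting the further point $x$ when $e=0$. In all cases $3\le k\le m-1$. Take the $k$ points to be $(a_i,p_i)$, where the $p_i$ are the coordinate points of $\zeta_1,\dots,\zeta_k$. Let $\zeta''$ denote the other $m+1-k\ge2$ coordinates. The sections of $\mathcal O(1,2)$ singular at these points are
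$$F''(a,\zeta'')+\sum_ia_i^\perp\zeta_i\ell_i(\zeta'')+\sum_{i<j,\ a_i=a_j}c_{ij}a_i^\perp\zeta_i\zeta_j ,$$
where $a_i^\perp$ is the equation of $a_i\in\PP^1$. So the conditions are independent, apart from one relation for each pair with $a_i=a_j$. This gives $\dim\W=e_0+s'$. Two double points with different $a_i$ leave no section of $\mathcal O(1,1)$, so $\W$ restricts injectively to $E$.

Suppose that $e=0$. A general section $F$ as above has nonzero Hessian at $x$. Its two components are coprime on $H$, as the term $F''$ shows. So $F|_E$ is irreducible, and we conclude as before.

Suppose that $e>0$, so $k=(2m+1)/3$. The kernel of the Hessian of $F$ at the first point is a general subspace of codimension $m+1-k$ in the $k$-dimensional space $\zeta''=0$. Since $k\le2(m+1-k)$, two general members of $\W$ have no common kernel vector. By Remark \ref{standard}(2) the same holds in \eqref{limit}, and Lemma \ref{crit} applies.
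\end{proof}

\section{Segre-Veronese embeddings of $\PP^n\times\PP^m$}\label{results}

\begin{theorem}\label{sub}
If $r\ge2$, $u>m$ and $e>0$, then $X$ is $s$-identifiable.
\end{theorem}

\begin{proof}
We use Lemma \ref{crit}. If $s<rq$, divide the points as evenly as possible, with $|S_1|<q$. The resulting sum of blocks is surjective. The differentials of $U_{S_1}$ span the cotangent space at any other point, so we are done. If $r<m$, use Theorem \ref{general}(b) or Proposition \ref{pencil}.

So let $r\ge m$ and $s\ge rq$, whence $\rho\ge1$. Suppose that $s=rq$ or $q\ge m-1$. For $r=2$ we must have $s=2q$ and $N=4q+1$, so there is no large set and $d\ge4$. For $r\ge3$, (H) holds if there is a large set. A splitting with nondecreasing sizes is dominant by Lemma \ref{dom}. Apply Theorem \ref{general}(a) to its first $m$ sets. A general kernel element has finitely many zeros if $r=m$, and has rank $m$ at the points of $S_r$ if $r>m$. In both cases we are done.

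It remains to treat $q\le m-2$. Write $s=ju+s_0$ with $0\le s_0<u$, and $r=jm+r_0$. Then $j\ge1$ and $e=r_0u-s_0m$. The block is a deformation of the sum of $(r_0,s_0)$ and $j$ blocks $(m,u)$, all surjective by Proposition \ref{maxrank}.

If $e\ge m$, the block $(r_0,s_0+1)$ is surjective too. So the components of the kernel of $(r_0,s_0)$ have differentials spanning the cotangent space at another point, and we are done. Let $e<m$. Then $r_0<m$ and $r_0q\le s_0\le u-q-1$. If $q>\kappa$, we conclude by Lemma \ref{dom}(3),(4) and Theorem \ref{general}(a).

Finally let $q\le\kappa$. Then $u\le m^2-2m+2\le N/3$, so $j\ge2$. It suffices to apply Proposition \ref{rank}(ii) to the block $(m+r_0,u+s_0)$. This block has $\gamma<2\rho$, so $q+\gamma+m+r_0\le4m-3$. Thus it is enough to check
$$4m-3\le M\qquad\text{and}\qquad s_0+2u-q<N' .$$
Both hold for $d\ge4$, where $3u\le N'$.

Let $d=3$. Since $u$ divides $mN+e$, the only case with $m\le5$ is $(m,u)=(5,6)$. There the block is $(7,8)$, which satisfies \eqref{room} strictly. For $m\ge6$ the first inequality holds, and the second says that $(j-1)u+q>N_2$. If $j\ge3$, then $(j-1)u>2N/5>N_2$. If $j=2$, then $4u>N+q$. This suffices for $m\ge9$. For $m=6,7,8$, together with $\rho\ge1$ and $q\le\kappa$, it gives $u\ge25,36,43$ respectively, which also suffices.
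\end{proof}

For the perfect cases we need Corollary \ref{pairing} at a special set of points.

\begin{lemma}\label{special}
Assume {\rm(H)} and $q>m\ge3$. Let $S$ consist of $q+1$ general points, let $G$ be a general form singular at $S$, and let the points of $Z\setminus S$ be general on $G=0$. Then $Z$ imposes independent conditions, $U_S=\langle G\rangle$ and $\dim R_S=\kappa+1$. For any set $S'$ of $q$ other points, $\dim U_{S'}=\rho$, and $\beta(G',w)\ne0$ for all nonzero $G'\in U_{S'}$ and $w\in R_S$.
\end{lemma}

\begin{proof}
The form $G$ is nodal by Theorem \ref{nodal}, hence irreducible. So our configurations form an irreducible family, and one example suffices. Take the position of Lemma \ref{horace} with $\pi=m$, and remove $\kappa+1$ of the $f$ remaining points off $H$. Call the result $Z^-$, and its space of forms $U^-$.

No form in $U^-$ that is singular at $S$ is divisible by $h$. Indeed, as in \eqref{excess}, the residual scheme has $j=q+1-m$ double points and degree $N_{d-1}+(m-1)(\xi-m)-1$. For $d=3$ and $j\le m$ the excess is at least $\binom j2$, since $m\ge5$ and $j\ge2$, with $j\ge4$ in case \eqref{odd}. So $U^-_S$ is spanned by one form $G$, which is general by Remark \ref{standard}(2). Moreover $U^-/\langle G\rangle\cong\bigoplus_{p\in S}T_p^*$.

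Evaluation at a point $y$ of $G=0$ therefore gives a vector $w(y)\in\bigoplus_{p\in S}T_p$, and these vectors span. Put back $\kappa+1$ general points $y_0,\dots,y_\kappa$ of $G=0$. Then the $w(y_i)$ are a basis of $R_S$, and any $\kappa+1$ of the $m$ functionals $\nu_p$ are independent on it.

On forms of degree less than $d$, general points of $G=0$ impose as many conditions as general points of $\PP^m$. So we still have $\dim U_{S'}=\rho$, and for $0\ne h\bar G'\in U_{S'}$ the form $\bar G'$ vanishes at no more than $\rho-1$ points of $S\cap H$. Since $\kappa+\rho-1<m$, the lemma follows.
\end{proof}

\begin{theorem}\label{perfect}
If $r\ge2$, $u>m$ and $e=0$, then $X$ is not $s$-identifiable.
\end{theorem}

\begin{proof}
Let first $(m,d)=(2,3)$. Then $(r,s)$ is $(2,5)$, which is defective, or $(3,6)$. Six general points of $\PP^2\times\PP^2\subset\PP^8$ lie on an elliptic curve, cut by their span. It has degree $12$ for $\mathcal O(1,3)$, and such a curve is not $6$-identifiable \cite[Proposition 5.2]{CC2}. In all other cases we contradict Lemma \ref{tang}.

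\medskip\noindent\emph{Case 1: $\rho=0$.} Then $s=rq$ and $q\ge2$. Divide $s-1$ points into one set of $q-1$ points and $r-1$ sets of $q$, with coordinate vectors $a_p$. The conditions are independent, and
$$\tau(a,p)=(a_1\phi(p),a_2G_2(p),\dots,a_rG_r(p)).$$
Here $\phi:\PP^m\dashrightarrow\PP^m$ is given by the forms with $q-1$ general double points and $(r-1)q\ge2$ general simple points. By Lemma \ref{fold}, it suffices to show that a general form $G$ singular at $q$ general points is irreducible, with nonzero Hessians.

This follows from Theorem \ref{nodal} and Remark \ref{standard}(3), unless $d=3$ and $r=2$. In that case $q>m$, so the points span $\PP^m$. The Hessians are then nonzero, and the system is not composed with a pencil. If $G$ were reducible, Bertini's theorem would give $G=\ell Q$, with $\ell$ linear and one factor equal to the fixed part. By symmetry $\ell$ would contain none of the points. Then the quadric $Q$ would be singular at all of them, which is impossible.

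\medskip
From now on $\rho\ge1$. If $r=2$ and $m\ge3$, then $m=2\rho$ and Proposition \ref{pencil} applies. Two cases remain.

\medskip\noindent\emph{Case 2: $m=2$, or $r\ge3$ and $q\le m$.} Let $k$ be maximal with $k\rho<m$; then $k<r$. Make one point $p\in Z$ passive. Take the sum of $k$ blocks $(1,q)$, on sets $S_1,\dots,S_k$, and the block $(r-k,s-1-kq)$. The last is surjective: by Theorem \ref{AH} if $r-k=1$, and otherwise by Lemma \ref{dom} or Proposition \ref{maxrank}. Let $\tau$ be the map for these $s-1$ double points. For general $a\in\CC^k\times0$, the fibre of $\tau$ near $(a,p)$ is isomorphic to the common zero locus of $U_{S_1},\dots,U_{S_k}$ near $p$. We show that this locus is not uniruled.

Put $\Sigma=\bigcup S_l$. Let $\W_l$ be the system of forms through $\Sigma$ that are singular at $S_l$, and let $L_l\subset\W_l$ be general of dimension $\rho$. It suffices to find a component $V$ of the zero locus of $L_1,\dots,L_k$ which has codimension $k\rho$, is not uniruled, and satisfies $\W_l\cap I_V=L_l$. Indeed, $s-kq$ general points of $V$ then determine the $L_l$. Such choices depend on $(s-kq)m$ parameters, so the points are general in $\PP^m$.

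If $m=2$, then $V$ is an irreducible plane curve with $q$ nodes. Its genus $\binom{d-1}2-q$ is positive. For $d\ge5$ this follows from $4q+2\le N$. For $d=4$ it also uses that $u=2q+1$ divides $30$.

Let $m\ge3$ and $k=1$, so $\rho\ge m/2$. Take $S_1$ to consist of coordinate points. Then $\W_1$ is spanned by the monomials of the polytope
$$\Delta=\{\alpha\in\mathbb R_{\ge0}^{m+1}:\ |\alpha|=d,\ \alpha_i\le d-2\text{ for }1\le i\le q\}.$$
Let $V$ be the closure of the zero locus in the torus. It is birational to a general linear section of the toric variety of $\Delta$. So it is irreducible and $\W_1\cap I_V=L_1$. The lattice point $(\rho d-m,1,\dots,1)$ is interior to $\rho\Delta$. By \cite{Kh} it gives a nonzero canonical form on a smooth model of $V$.

Let $k\ge2$. The monomials singular at $S_l$ define a birational map. On the blow-up of $S_l$ they have no base points, except for the lines joining two points of $S_l$ when $d=3$. We have $\dim\W_l=N-(m+k)q\ge m+1$. So by Remark \ref{standard}(1), the only further base points of $\W_l$ are the reduced points $\Sigma\setminus S_l$.

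By Bertini's theorem, the strict transform $\tilde V$ of the zero locus on the blow-up of $\Sigma$ is smooth and irreducible. The base lines do no harm. They are missed by the other systems if $(k-1)\rho\ge2$. Otherwise $m=3$ and $\rho=1$, and the two cubic surfaces are nodal by Theorem \ref{nodal}. Thus $(I_V)_d=\bigoplus L_l$, and taking differentials at a point of $S_l$ gives $\W_l\cap I_V=L_l$. By adjunction,
$$K_{\tilde V}=(k\rho d-m-1)H-\mu\sum_{p\in\Sigma}E_p,\qquad\mu=(k+1)\rho-m+1,$$
where the $E_p$ are the exceptional divisors. If $\rho\ge2$, then $m\ge2\rho+1\ge5$ and $k\rho d-m-1\ge\mu d$. The same inequality holds for $\rho=1$, unless $(m,d)=(3,3)$. So the $\mu$-th power of a general form of degree $d$ through $\Sigma$ yields a nonzero canonical section. For $(m,d)=(3,3)$ use a general quadric through $\Sigma$, which has at most six points.

\medskip\noindent\emph{Case 3: $r\ge3$ and $q>m\ge3$.} Here (H) holds. Take a splitting with small sets $S_1,\dots,S_k$ and $g=r-k\ge1$ large sets, so that $k\rho=g\kappa$. We construct a fold with triangular $a$. At first we consider only the sets $S_1,\dots,S_k$ and $S=S_{k+1}$, with $Z$ and $G$ as in Lemma \ref{special}.

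The relations of this block correspond to the $w\in R_S$ that annihilate the image of the map $\psi_b:\A\to R_S^*$ of \eqref{psi}. By Lemma \ref{special}, each $w\ne0$ imposes $k\rho$ independent conditions on $b$. So the pairs $([w],b)$ form a vector bundle over $\PP^\kappa$. Its image in the space of $b$ is a determinantal locus, of codimension at most $k\rho-\kappa$. Comparing dimensions, the projection is generically finite. Thus for a general pair, $w$ gives the only relation.

Fix $p\in S$. As in the proof of Lemma \ref{special}, $w=\sum c_iw(y_i)$, where the $y_i$ are $\kappa+1\ge2$ general points of $G=0$ and the $c_i$ are general. The vectors $w(y)_p$ span $T_p$, so $\Hess_pG(w_p,w_p)\ne0$. Let $v$ be the tangent vector to $X$ at $x=(a_p,p)$ that appears in the corresponding relation among the double points. It projects to $w_p$. So the kernel element $F=(0,\dots,0,G)$ satisfies
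\begin{equation}\label{nonzero}
\Hess_xF(v,v)\ne0 .
\end{equation}

Now let the $y_i$ leave the hypersurface. The vectors $w\in R_S$ correspond to the solutions of $\sum c_iG(y_i)=0$. This equation is irreducible, and its solution set dominates the choices of the $y_i$. So $(Z,w)$ deforms to a pair with $Z$ general. The vector $b$ follows, as its conditions remain independent. The relation stays unique, so the kernel has constant dimension and \eqref{nonzero} persists. For general $Z$ the kernel is a subspace $\A_1\subset\A$ of dimension $(g-1)\kappa+1$, and its general element satisfies \eqref{nonzero}.

Finally add the other large sets, with vectors $b'$. By Corollary \ref{pairing}, every nonzero $F\in\A_1$ imposes $(g-1)\kappa$ independent conditions on $b'$. So the pairs $([F],b')$ form an irreducible variety with the same dimension as the space of $b'$, onto which it maps. Hence for general $b'$ the whole block has a one-dimensional kernel, spanned by a section coming from a general element of $\A_1$. As $e=0$, its only relation is the one already found. That relation involves $x$, so the other $s-1$ double points are independent. By \eqref{nonzero}, their system has a fold at $x$.
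\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$, $m\ge2$, $d\ge3$ and $N=\binom{m+d}d$. Then $X^{(n,m)}_{(1,d)}$ is $s$-identifiable if and only if
$$s(n+m+1)<(n+1)N\qquad\text{and}\qquad s<N-m .$$
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{sub}. If $e<0$, the fibres of the secant map have positive dimension. Let $e\ge0$ and $s\ge N-m$. Since $d^m>N-m$, the span of $p_1^d,\dots,p_s^d$ contains a further point of the Veronese variety. Exchanging it with a suitable $p_i^d$ gives a second decomposition. The remaining case is Theorem \ref{perfect}.
\end{proof}

\begin{rem}
In particular $\dim\sigma_s(X)=s(n+m+1)-1$ in the whole range of Theorem \ref{main}, with no rounding to multiples of $n+1$. We do not compute the number of decompositions in the perfect cases, and we do not treat $d=2$ or forms of different degrees.
\end{rem}

\begin{rem}
Theorem \ref{main} can be read in terms of Grassmann secant varieties (see \cite{BBCC}). Let $s\ge n+1$, and take a general $n$-plane in the span of $s$ general points of the $d$-uple embedding of $\PP^m$. It determines these points exactly when the two inequalities of the theorem hold.
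\end{rem}

\end{document}
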